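\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\head}[1]{\par\vspace{0.8\baselineskip}\noindent\textsc{#1}\ }
\newcommand{\gap}{\par\vspace{0.8\baselineskip}}
\newcommand{\done}{~$\blacksquare$}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\rw}{\mathsf{cost}_{\mathrm{RW}}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bigO}{\mathcal{O}}

\title{\textsc{The cost of dividing a cake\\ for the rationally entitled}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mediator must divide a cake so that each agent $i$ receives at least a share $e_i$ by her own measure. Brandl and Mackenzie proved that the number of queries grows at least doubly logarithmically with the least common denominator $\CC$ of the shares, while the best known general protocol uses $\bigO(n\log\CC)$ queries. We close this gap. For every number of agents and every entitlement profile, the deterministic Robertson-Webb query complexity is $\Theta\big(\sum_i\log(1/e_i)+\log\log\CC\big)$, with absolute constants. With the stronger queries of Brandl and Mackenzie, the denominator contributes $\log_2\log_2\CC$ with leading constant one, and for two agents we determine the cost of every profile to within $14$ queries.
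\end{abstract}

\section{Introduction}

\subsection{Overview}

Suppose that several people own a piece of land in known shares and ask a mediator to divide it. Each owner must end up with a parcel that she considers worth at least her share, and the mediator can learn what the owners think only by asking them to cut and appraise. How does the number of questions depend on the shares?

There are two natural candidates for what makes a list of shares expensive. A share may be {\it small}, or it may be {\it arithmetically complicated}. A small share always has a large denominator, so bounds stated in terms of denominators cannot tell the two apart. The following problems illustrate the difference.

\head{Problem 1:} Two heirs divide an estate, and one of them is entitled to the share $2^{-1000}$.

\head{Problem 2:} Two heirs divide an estate, and each is entitled to at least one percent. The shares are otherwise arbitrary fractions with denominator at most $2^{1000}$.

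\gap For both problems, the known general protocols promise a solution after about a thousand cuts. In the query model of \citet{BM}, we show that Problem~1 does require $1000$ queries, but that Problem~2 never requires more than $24$.

To state the general result, let $e=(e_1,\dots,e_n)$ be the entitlements and let $\CC(e)$ be their least common denominator, which \citet{BM} call the {\it clonage}. Logarithms are to base two. The main theorem of that paper says that a clonage above $c$ forces more than $\lfloor\log\log 2c^{1/(n-1)}\rfloor$ queries. The upper bound of \citet{CF} is $2(n-1)\lceil\log\CC(e)\rceil$, which is exponentially larger in its dependence on clonage.

We prove that the doubly logarithmic rate is correct for every profile, once smallness is accounted for separately. The optimal worst-case number of Robertson-Webb queries is
\[
\Theta\Big(\sum_{i=1}^n\log\frac1{e_i}+\log\log\CC(e)\Big),
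\]
where the constants depend on neither $n$ nor $e$ (Theorem~1). Thus smallness is paid for once per agent, while arithmetic is paid for only once for the whole group. With the stronger queries of \citet{BM}, the cost lies between $\log\log\CC(e)-1$ and $\log\log\CC(e)+\bigO(\sum_i\log(1/e_i))$. For two agents, we determine it up to an additive constant (Theorem~2).

The new protocols rest on an audit. Suppose that one agent cuts off the rational proportion $x$ of a piece, and that another agent values the result at more than the proportion $x$. If their disagreement were an additive function of the proportion, taken modulo one, then it would grow along the multiples of $x$. But some multiple of $x$ is an integer, and there the disagreement is zero. So additivity fails somewhere along a short chain of doublings, and binary search finds the failure. The failure describes a trade with small integer coefficients that leaves the first agent indifferent and compensates the second.

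\subsection{Related literature}

\head{Equal entitlements.} The problem goes back to \citet{Steinhaus}, and the standard queries are those of \citet{RW}, as formalized by \citet{WS}. For equal entitlements, $\bigO(n\log n)$ queries suffice \citep{EvenPaz} and $\Omega(n\log n)$ are necessary \citep{EP}. If evaluations are free, then $\bigO(n)$ cuts suffice \citep{AIMP}.

\head{Unequal entitlements.} Cut Near-Halves solves a two-agent problem with $\lceil\log\CC(e)\rceil$ cuts \citep{RW}. \citet{CF} show that $\Theta(n\log c)$ Robertson-Webb queries are necessary and sufficient for the {\it hardest} profile with common denominator $c$. Their lower bound comes from small entitlements, and it leaves the cost of a given profile open.

The doubly logarithmic rate first appears in \citet{Lohr}. He proves such a lower bound for a restricted class of two-agent protocols, and he attains it for one recursively constructed ratio at each denominator $2^{2^k}$. \citet{BM} extend the lower bound to all protocols and any number of agents. They deduce that irrational entitlements admit no bounded protocol, although finite protocols exist \citep{Barbanel}. These two papers are the closest to this one. To our knowledge, no doubly logarithmic upper bound was known for general ratios, even for two agents with nearly equal shares.

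\head{Techniques.} Our median splits are those of \citet{CF}, which are a weighted form of the splits of \citet{EvenPaz}. Repeatedly doubling a small claim is the idea behind Cut Near-Halves. Our adversaries follow the plans of \citet{EP} and \citet{CF}, with new rules for answering. Fractional ownership of pieces is a familiar intermediate device; see for instance the way \citet{Shah} combines provisional divisions. The audit has two relatives outside fair division: testing a function for additivity \citep{BLR}, and bisecting a disputed computation to find a faulty step \citep{CRR}.

\section{Problems}

\subsection{Kitchens and kitchen measures}

We use the model of \citet{BM}.

\head{Definition:} A {\it kitchen} consists of a set $C$, the {\it cake}, and a nonempty set of {\it knives}. Each knife is a strictly increasing family $(\kappa_t)_{t\in[0,1]}$ of subsets of $C$.
\begin{itemize}
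\item A {\it slice} is a finite intersection of sets of the form $\kappa_t$ or $C\setminus\kappa_t$, and a {\it serving} is a finite union of slices.
\item A {\it sliver} is a serving covered by finitely many slices, each of which some knife fails to split at every position.
\item A {\it kitchen measure} is a finitely additive probability measure $\mu_0$ on the servings that vanishes exactly on the slivers, and such that for each serving $S$ and each knife $\kappa$, the map $t\mapsto\mu_0(S\cap\kappa_t)$ has range $[0,\mu_0(S)]$.
\end{itemize}

The main example is the {\it interval cake}, with $C=(0,1]$ and the single knife $\kappa_t=(0,t]$. Its servings are the finite unions of intervals $(a,b]$, and its kitchen measures are given by the continuous and strictly increasing distribution functions.

\subsection{Settings and entitlements}

\head{Definition:} A {\it setting} consists of a kitchen that has a kitchen measure and a set $N$ of $n\ge2$ agents. Each agent $i$ has a private kitchen measure $\mu_i$. An {\it entitlement profile} is a vector $e\in(0,1)^N$ with sum one. An {\it allocation} is a partition $(X_i)_{i\in N}$ of the cake into servings, and it is {\it $e$-proportional} if $\mu_i(X_i)\ge e_i$ for each $i$.

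\gap Excluding zero entitlements changes none of the costs below. An agent with no entitlement can be ignored, and conversely she can be simulated by giving her the measure of another agent.

\head{Definition:} Let $e$ be an entitlement profile.
\begin{itemize}
\item The {\it clonage} $\CC(e)$ is the least common denominator of the entitlements, or $\infty$ if one of them is irrational.
\item The {\it fineness} is $\FF(e)\equiv\lceil1/\min_ie_i\rceil$.
\item The {\it aggregate fineness} is $\HH(e)\equiv\sum_{i\in N}\log(1/e_i)$.
\end{itemize}

The first two indices are those of \citet{BM}. By convexity and the definitions,
\begin{equation}\label{eq:H}
n\log n\le\HH(e)\le n\log\FF(e)\le n\log\CC(e).
\end{equation}

\section{Solutions}

\subsection{Queries}

We consider two kinds of queries. The first is the query of \citet{BM}, which we call public because everyone responds to it.

\head{Definition:} A {\it public query} $(i,\kappa,S,p)$ names a cutter $i$, a knife $\kappa$, a serving $S$, and a proportion $p\in[0,1]$. The cutter produces $S\cap\kappa_t$ for the least $t$ such that $\mu_i(S\cap\kappa_t)=p\,\mu_i(S)$. Every agent then reports her values for $S$ and $S\cap\kappa_t$.

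\head{Definition:} A {\it Robertson-Webb query} concerns the interval cake and is addressed to one agent $i$. It either gives a point $t$ and asks for $\mu_i((0,t])$, or gives a value $v$ and asks for the point $t$ with $\mu_i((0,t])=v$.\footnote{Allowing an arbitrary left endpoint changes the number of queries by a factor of at most two.}

\subsection{Protocols}

\head{Definition:} A {\it protocol} is a deterministic rule that selects, given the responses so far, either another query or an allocation. It is {\it $e$-proportional} if for every profile of kitchen measures it ends with an $e$-proportional allocation. We write $\cost(e)$ for the least worst-case number of queries of an $e$-proportional protocol that uses public queries, and $\rw(e)$ for the same quantity with Robertson-Webb queries. Either may be infinite.

\gap One public query answers any Robertson-Webb query, so $\cost(e)\le\rw(e)$ on the interval cake. Our protocols use only the following queries, which are cheap in both models.

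\head{Definition:} Fix one knife $\kappa$. A {\it segment} is a set $A'\setminus A$, where $A\subseteq A'$ both belong to $\{\emptyset,C\}\cup\{\kappa_t\}_{t\in[0,1]}$. For a segment $S$, an agent $j$, and $x\in(0,1)$, the {\it prefix} $S_j(x)$ is the serving produced by the query $(j,\kappa,S,x)$. We also set $S_j(0)\equiv\emptyset$. Such a query is {\it bilateral} if the protocol uses the reports of at most one agent besides the cutter.

\gap The prefixes of $S$ are nested, so any $m$ of them divide $S$ into at most $m+1$ segments. On the interval cake, six Robertson-Webb queries simulate a bilateral query: the cutter evaluates both endpoints and cuts, and the other agent evaluates all three points.

\section{Communication costs}

\subsection{The mediator's problem}

Our starting point is the following result. Its first assertion, for two agents, is the only outside result on which our proofs depend.

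\head{Theorem BM} \citep[Proposition~1 and Theorem~1]{BM}: Fix a setting, an entitlement profile $e$, and positive integers $p$ and $c$. If some entitlement is not a fraction with denominator at most $p$, then $\cost(e)>\lfloor\log\log2p\rfloor$. If $\CC(e)>c$, then $\cost(e)>\lfloor\log\log2c^{1/(n-1)}\rfloor$.

\gap Our principal contribution is a matching protocol. Throughout, the constants in asymptotic notation are absolute unless we say otherwise.

\head{Proposition 1:} Fix a setting. For each rational entitlement profile $e$, there is an $e$-proportional protocol that uses at most $\log\log\CC(e)+\bigO(\HH(e))$ queries, all of them bilateral.

\gap The proof occupies Appendices~1--3 and is discussed in Section~4.3. We complement it with three lower bounds, which are proved in Appendix~4. The first removes the number of agents from Theorem~BM. The second improves the base of the logarithm from three to two in the fineness bound of \citet{CF}, as stated for public queries by \citet{BM}. The third shows that with Robertson-Webb queries, the costs of the individual entitlements add up.

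\head{Proposition 2:} Fix a setting. For each $e$, we have $\cost(e)\ge\log\log\CC(e)-1$. If $n=2$, then $\cost(e)\ge\log\log\CC(e)$.

\head{Proposition 3:} Fix a setting. For each $e$, we have $\cost(e)\ge\log\FF(e)$.

\head{Proposition 4:} For each $e$, we have $\rw(e)\ge\HH(e)$.

\gap The four propositions and the two simulations in Section~3.2 immediately give our main result.

\head{Theorem 1 (Main result):} There is an absolute constant $K$ such that for each setting and each entitlement profile $e$,
\[
\max\{\log\FF(e),\ \log\log\CC(e)-1\}\ \le\ \cost(e)\ \le\ \log\log\CC(e)+K\,\HH(e),
\]
and on the interval cake,
\[
\max\{\HH(e),\ \log\log\CC(e)-1\}\ \le\ \rw(e)\ \le\ 6\log\log\CC(e)+K\,\HH(e).
\]
In particular, $\rw(e)=\Theta\big(\HH(e)+\log\log\CC(e)\big)$ uniformly in $n$ and $e$.

\gap By \eqref{eq:H}, we also have $\cost(e)=\Theta(\log\FF(e)+\log\log\CC(e))$ with constants that depend only on $n$.

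\subsection{The meta-problem}

\citet{BM} also study $\mathsf{infcost}(c)$, the least value of $\cost(e)$ among profiles with clonage $c$, where zero entitlements are allowed. They prove that it is $\Omega(\log\log c)$. We can now determine it up to an additive constant at every clonage level.

\head{Corollary 1:} Fix a setting. For each $c\ge2$, we have $\mathsf{infcost}(c)=\log\log c+\bigO(1)$.

\head{Proof:} The lower bound is Proposition~2. For the upper bound, let $a=1$ if $c=2$. Otherwise, let $a$ be $\frac{c-1}2$, $\frac c2-1$, or $\frac c2-2$ according to whether $c$ is odd, divisible by four, or neither. Then $a$ is coprime to $c$ and $\frac16\le\frac ac\le\frac12$. Apply Proposition~1 to $(\frac ac,1-\frac ac)$.\done

\gap The worst case identified by \citet{CF} is also far from typical.

\head{Corollary 2:} Let $c\ge n$, and draw $e$ uniformly from the profiles whose entries are positive multiples of $1/c$. Then the expected value of $\rw(e)$ is $\bigO(n\log n+\log\log c)$.

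\head{Proof:} For $1\le m\le c-n+1$, the probability that $e_i=m/c$ is $\binom{c-m-1}{n-2}/\binom{c-1}{n-1}\le\frac{n-1}{c-1}\le\frac nc$. Hence $\Pr[e_i\le2^{-t}]\le n2^{-t}$, and so $\log(1/e_i)$ has expectation at most $\log n+2$. Apply Theorem~1.\done

\subsection{Proof discussion}

We describe the protocol behind Proposition~1. It works with fractional ownership until the last step.

\head{Definition:} A {\it step function} is a function $g$ on the cake that takes finitely many values, each on a serving. We write $\mu_i(g)\equiv\int g\,d\mu_i$, and we write $\one_S$ for the indicator of $S$. A profile of {\it claims} is a list of nonnegative step functions $(\varphi_i)_{i\in N}$ with sum one. It is {\it acceptable} if $\mu_i(\varphi_i)\ge e_i$ for each $i$.

\gap The constant claims $\varphi_i=e_i$ are acceptable, and the mediator must reach acceptable claims with values in $\{0,1\}$. This is cheap once the claims have few steps and small denominators.

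A single cut makes a denominator small. Suppose that agent $j$ has the claim $(m+x)/M$ on a segment $S$, where $m$ and $M$ are integers and $x\in(0,1)$. She is equally happy with the claim $(m+\one_Y)/M$, where $Y=S_j(x)$. The agent $h$ who takes the other side of this exchange may lose, however. The key lemma repairs that loss.

\head{Lemma 1 (Audit):} Let $S$ be a segment, let $j$ and $h$ be agents, and let $x\in(0,1)$ be a multiple of $1/c$, where $c\ge2$ is an integer. Suppose that $Y=S_j(x)$ has been cut and appraised, and that
\[
d\equiv\mu_h(Y)-x\,\mu_h(S)>0.
\]
With at most $\lceil\log\log c\rceil$ further bilateral queries, the mediator can find an integer linear combination $g$ of the indicators of $S$, $Y$, and two more prefixes of $S$ such that
\[
\mu_j(g)=0,\qquad\mu_h(g)>d,\qquad|g|\le3,\qquad-2\le\one_Y-g\le3.
\]

For two agents, this is nearly the whole protocol. For many agents, we want to avoid running one audit per agent. To that end, we let an agent $h$ with a large entitlement keep a small {\it reserve} claim on the entire cake, and we charge every rounding to this reserve. Then only $h$ can lose. We audit the rounding that hurts her most, and we multiply the resulting trade by the number of roundings. One audit then covers all of her losses.

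It remains to keep the other costs within $\bigO(\HH(e))$. Before rounding, we therefore divide the cake into $\bigO(n)$ segments with at most $16$ claimants each, without exhausting the reserve and without creating very small new claims (Lemma~3). Almost every query in this phase doubles some claim, which is why the agent with entitlement $e_i$ is charged about $\log(1/e_i)$.

\section{Further results}

For two agents and public queries, the two sources of cost do not add. Only the larger one matters, and we can identify the cost of every problem up to an additive constant.

\head{Theorem 2:} Fix a setting with two agents. For each rational entitlement profile $e$, let $\Lambda(e)\equiv\big\lceil\log\max\{\FF(e),\log\CC(e)\}\big\rceil$. Then
\[
\Lambda(e)\le\cost(e)\le\Lambda(e)+14.
\]

The proof is in Appendix~5. In Problem~1 we have $\Lambda(e)=1000$, and in Problem~2 we have $\Lambda(e)\le10$.

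\section{Discussion}

\citet{BM} ask whether clonage accounts for all communication costs. Theorem~1 gives a full accounting for Robertson-Webb queries. Clonage contributes a doubly logarithmic term, the sizes of the entitlements contribute $\HH(e)$, and no other feature of the profile matters beyond a constant factor.

They also propose approximating irrational entitlements by rational ones, and our protocol makes this very cheap. Given any $e$ and $\delta\in(0,\frac12]$, round each entitlement down to a multiple of $1/c$, where $c=\lceil\FF(e)/\delta\rceil$, and give the remainder to any agent. The new profile $e'$ satisfies $e'_i\ge(1-\delta)e_i$, and hence $\HH(e')\le\HH(e)+n$. So $\bigO(\HH(e)+\log\log(1/\delta))$ Robertson-Webb queries guarantee each agent $1-\delta$ times her entitlement. Randomization is another way around clonage: \citet{Shah} divides a cake exactly between two agents with real entitlements using $\bigO(\log\FF(e))$ queries in expectation.

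We have not determined the cost of public queries uniformly in $n$. The clonage term in Theorem~1 is sharp for every $n$, but $\HH(e)$ is not a lower bound in that model, because the protocol of \citet{AIMP} handles equal entitlements on the interval cake with $\bigO(n)$ public queries. The correct replacement for $\HH(e)$ remains open.

\appendix
\setcounter{secnumdepth}{0}

\section{Appendix 1}

This appendix proves Lemma~1 and then shows how to turn claims with small denominators into an allocation.

\head{Proof of Lemma 1:} Let $\ell\equiv\lfloor\log c\rfloor$, and for $k\in\{0,\dots,\ell\}$ let $m_k\equiv\lfloor c/2^{\ell-k}\rfloor$. Then $m_0=1$, $m_\ell=c$, and $m_{k+1}=2m_k+b_k$ with $b_k\in\{0,1\}$. Let $x_k\in[0,1)$ be the fractional part of $m_kx$, and define
\[
Y_k\equiv S_j(x_k),\qquad d_k\equiv\mu_h(Y_k)-x_k\,\mu_h(S).
\]
One bilateral query reveals $Y_k$ and $d_k$ for any chosen $k$. The two ends are already known. Indeed, $Y_0=Y$ and $d_0=d$, while $x_\ell=0$ gives $Y_\ell=\emptyset$ and $d_\ell=0<d$.

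The mediator maintains indices $k'<k''$ with $d_{k'}\ge d>d_{k''}$, starting from $0$ and $\ell$, and bisects. After at most $\lceil\log\ell\rceil$ queries, this yields an index $k$ such that
\[
d_k\ge d>d_{k+1}.
\]
Let $z\equiv2x_k+b_kx-x_{k+1}$. This is the integer part of $2x_k+b_kx$, so $0\le z\le1+b_k$. Define
\[
g\equiv2\cdot\one_{Y_k}+b_k\one_Y-\one_{Y_{k+1}}-z\one_S.
\]
By the choice of $z$, we have $\mu_j(g)=0$ and
\[
\mu_h(g)=2d_k+b_kd-d_{k+1}>d.
\]
The first three terms of $g$ sum to a number in $[-1,3]$ at each point, and $0\le z\le2$, so $|g|\le3$. Finally,
\[
\one_Y-g=(1-b_k)\one_Y-2\cdot\one_{Y_k}+\one_{Y_{k+1}}+z\one_S
\]
is at least $-2$ and at most $(1-b_k)+1+(1+b_k)=3$.\done

\gap The next operation is the basic step of \citet{CF}, expressed in terms of claims.

\head{Definition:} Suppose that the claims are constant on a segment $S$. Let $G$ be a nonempty group of agents with positive claims there, and let $s\equiv\varphi(G)$ be their total claim. The {\it median split of $S$ for $G$} proceeds as follows.
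\begin{itemize}
\item Each $i\in G$ cuts $S_i(\frac12)$. Order $G$ so that these prefixes increase.
\item Let $j$ be the first agent at which the cumulative claim reaches $s/2$. Let $L$ and $R$ be the agents before and after $j$, and let $S'\equiv S_j(\frac12)$ and $S''\equiv S\setminus S'$.
\item Each $i\in L$ receives the claim $2\varphi_i$ on $S'$ and zero on $S''$. Each $i\in R$ receives zero on $S'$ and $2\varphi_i$ on $S''$.
\item Agent $j$ receives $\alpha\equiv s-2\varphi(L)$ on $S'$ and $\beta\equiv s-2\varphi(R)$ on $S''$. All other claims are unchanged.
\end{itemize}

This takes $|G|$ bilateral queries. By the choice of $j$ we have $\alpha,\beta\ge0$, and the total claim of $G$ is still $s$ on each half. No agent loses value. Indeed, each member of $L\cup R$ doubles her claim on a part that she values at half of $S$ or more, while $j$ values the two parts equally and $\alpha+\beta=2\varphi_j$. Observe also that if every member of $G$ has a claim below $s/2$, then $L$ and $R$ are both nonempty.

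\head{Lemma 2:} Suppose that $k$ agents have constant claims $\varphi_i$ on a segment $S$, and that these are multiples of $2^{-m}$ with sum one. With at most $2(k-1)m$ bilateral queries, the mediator can partition $S$ so that each agent $i$ receives value at least $\varphi_i\mu_i(S)$. If $k=2$, then $m$ queries suffice.

\head{Proof:} We use induction on $m$ and discard agents with zero claims. If one agent remains, as happens when $m=0$, then she receives $S$. Otherwise, perform the median split for all $k\ge2$ agents. The new claims are multiples of $2^{-(m-1)}$, and the numbers of claimants on the two halves satisfy $k'+k''\le k+1$. The total cost is at most $k+2(k-1)(m-1)\le2(k-1)m$.

If $k=2$, let the agent with the larger claim halve $S$. The other agent appraises, and she doubles her claim on a half that she weakly prefers. The cutter holds the rest of that half and receives the other half outright. Neither agent loses, so one query reduces $m$ by one.\done

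\section{Appendix 2}

This appendix reduces the problem to segments with few claimants.

\head{Lemma 3:} Let $e$ be rational, let $h$ be an agent with $e_h\ge1/n$, and let $c\equiv128n^2\CC(e)$. With $\bigO(\HH(e))$ bilateral queries, the mediator can partition the cake into at most $97n$ segments and give each segment $S$ constant claims $\varphi_i(S)\ge0$ and a reserve $\rho(S)\ge\frac1{32n}$ such that the following hold.
\begin{itemize}
\item[(i)] On each segment, the claims and the reserve are multiples of $1/c$ with sum one.
\item[(ii)] When the reserve is added to the claim of $h$, the claims are acceptable.
\item[(iii)] On each segment, at most $16$ of the claims $\varphi_i(S)$ are positive.
\item[(iv)] The sum $\Psi\equiv\sum_S\sum_{i:\varphi_i(S)>0}\log(1/\varphi_i(S))$ is $\bigO(\HH(e))$.
\end{itemize}

\head{Proof:} We call the segments of the current partition {\it plates}. Let $\varepsilon\equiv\frac1{128n^2}$. We begin with the single plate $C$, the reserve $\rho=\frac1{16n}=8n\varepsilon$, the claim $\varphi_h=e_h-\rho\ge e_h/2$, and the claims $\varphi_i=e_i$ for $i\ne h$. Thus (i) and (ii) hold, and $\Psi\le\HH(e)+1$. From now on, $\varphi_h$ is treated like any other claim, separately from the reserve.

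On a given plate, an agent is {\it present} if her claim is positive. She is {\it heavy} if it is at least $\frac1{16}$, and {\it light} if she is present but not heavy. A plate is {\it crowded} if at least $17$ agents are present. We will see in Step~2 that every reserve always satisfies
\begin{equation}\label{eq:reserve}
\frac1{32n}\le\rho\le\frac3{32n}.
\end{equation}
Hence the claims on a plate have a total $w\in[\frac78,1)$, at most $15$ agents are heavy, and every crowded plate has light agents.

\head{Step 1:} {\it Define the moves.}

\gap As long as some plate $S$ is crowded, the mediator applies one of the following moves to it. Let $s$ be the total claim of its light agents.
\begin{itemize}
\item[(a)] If $s\ge\frac18$, perform an adjusted median split for the light agents.
\item[(b)] If $s<\frac18$ and every claim is below $w/2$, perform an adjusted median split for all present agents.
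\item[(c)] If $s<\frac18$ and some agent $a$ has a claim of at least $w/2$, perform a zoom.
\end{itemize}

An {\it adjusted median split} is a median split followed by a small change to the claims $\alpha$ and $\beta$ of the median agent $j$. Define
\[
A\equiv\{0,2\varphi_j\}\cup[\varepsilon,2\varphi_j-\varepsilon],
\]
where the interval is empty if $\varphi_j<\varepsilon$. If $\mu_h(S')\ge\mu_h(S'')$, round $\alpha$ down to the nearest point of $A$, and otherwise round it up. Then reset $\beta$ to $2\varphi_j-\alpha$, and let the reserves on $S'$ and $S''$ absorb the changes.

Each reserve changes by at most $2\varepsilon$. The value of the claim of $j$ is unchanged, because she values $S'$ and $S''$ equally. The value of the reserve to $h$ does not fall, because reserve is moved toward the half that she weakly prefers. Afterward, either $\alpha,\beta\ge\varepsilon$ or $\{\alpha,\beta\}=\{0,2\varphi_j\}$.

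In a {\it zoom}, let $G$ be the group of agents who are light at the start, and repeat the following, beginning with the segment $S$.
\begin{itemize}
\item Agent $a$ halves the current segment, and each member of $G$ appraises the result. We count this as $|G|$ bilateral queries.
\item Each member of $G$ picks a half that she weakly prefers, doubles her claim there, and gives up her claim on the other half. On each half, the claim of $a$ absorbs the change.
\item If all members of $G$ pick the same half and their total claim there is still below $\frac18$, continue on that half. Otherwise, stop.
\end{itemize}

The zoom ends because the total claim of $G$ doubles whenever it continues. At every point of $S$, the sum $\varphi_a+\varphi(G)$ keeps its initial value, which is at least $\frac7{16}$, and $\varphi(G)$ stays below $\frac14$. So $a$ remains heavy everywhere. At each halving, her two new claims average to her old claim, so she is indifferent. The members of $G$ do not lose.

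The halves that no member of $G$ picked all carry the same claims and the same reserve. We merge them into at most two plates, one at each end of $S$. Only heavy agents are present there, so these plates are not crowded. The one or two halves picked at the last halving also become plates. Thus a zoom replaces $S$ by at most four plates.

Every move preserves (ii), as we have just checked. It also preserves (i), because each new claim or reserve is an integer combination of the old ones and $\varepsilon$.

\head{Step 2:} {\it There are at most $32n$ moves, and \eqref{eq:reserve} holds throughout.}

\gap Call a move {\it separating} if it is an adjusted median split, or a zoom in which the members of $G$ finally pick different halves. In (a) and (b), each member of the splitting group has less than half of the group's total claim, so $L$ and $R$ are nonempty. Therefore a separating move on a plate with $k$ present agents creates at most two crowded plates, and the two candidates have $k'$ and $k''$ present agents with
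\[
k',k''\le k-1\qquad\text{and}\qquad k'+k''\le k+16.
\]
The last inequality holds because only heavy agents and the median agent can be present on both.

Give each crowded plate with $k$ present agents the weight $2(k-16)-1\ge1$, and give every other plate weight zero. A separating move lowers the total weight by at least one. This follows from the second inequality if both candidates are crowded, and from the first otherwise. Any other move leaves exactly one crowded successor, with the same present agents, and so preserves the total weight. The initial weight is below $2n$, so there are fewer than $2n$ separating moves.

This count applies to every initial part of the process. Hence the adjustments never move a reserve by more than $4n\varepsilon=\frac1{32n}$ in total, which gives \eqref{eq:reserve} by induction on the number of moves.

After a zoom that is not separating, every heavy agent is still heavy on the crowded successor, and $G$ has total claim at least $\frac18$ there. So either some member of $G$ has become heavy, or case (a) applies next. In a run of consecutive zooms, the number of heavy agents therefore rises strictly from the start of one zoom to the start of the next, and it lies between $1$ and $15$. Thus at most $15$ moves that are not separating lead up to each separating move.

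Altogether there are at most $32n$ moves, and each adds at most three plates. The process ends with at most $97n$ plates, none of them crowded. This gives (iii).

\head{Step 3:} {\it Bound the number of queries and $\Psi$.}

\gap We claim that for each move, the number of queries plus the change in $\Psi$ is $\bigO(\log n)$. Note that a heavy claim contributes at most $4$ to $\Psi$.

An adjusted median split for $G$ uses $|G|$ queries. It doubles $|G|-1$ claims, which lowers $\Psi$ by $|G|-1$. It duplicates at most $15$ heavy claims, which adds at most $60$. The contribution of the median agent rises by at most $2\log(1/\varepsilon)$. The total is at most $61+2\log(1/\varepsilon)$.

A zoom with $t$ halvings uses $t|G|$ queries. Each member of $G$ ends on a single new plate with her claim multiplied by $2^t$, which lowers $\Psi$ by $t|G|$. All other positive claims on the new plates are heavy, so they contribute at most $4\cdot15\cdot4=240$. This proves the claim.

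Summing over the moves, the number of queries plus the final value of $\Psi$ is at most $\HH(e)+1+\bigO(n\log n)$, which is $\bigO(\HH(e))$ by \eqref{eq:H}. Both quantities are nonnegative, so both are $\bigO(\HH(e))$.\done

\section{Appendix 3}

This appendix completes the protocol.

\head{Proof of Proposition 1:} Apply Lemma~3, and keep its notation. Let $D=\bigO(n)$ be the number of pairs $(S,j)$ with $\varphi_j(S)>0$. For each plate $S$, let $M_S$ be the least power of two such that the reserve and every positive claim on $S$ are at least $(3D+16)/M_S$. Then
\[
\log M_S\le\bigO(\log n)+\sum_{j:\varphi_j(S)>0}\log\frac1{\varphi_j(S)}.
\]
There are $\bigO(n)$ plates, so (iv) and \eqref{eq:H} give
\begin{equation}\label{eq:M}
\sum_S\log M_S=\bigO(\HH(e)).
\end{equation}

\head{Step 1:} {\it Round every claim.}

\gap For each of the $D$ pairs $(S,j)$, write $M_S\varphi_j(S)=m+x$ with $m$ an integer and $x\in[0,1)$. By (i), $x$ is a multiple of $1/c$. Obtain $Y=S_j(x)$ and let $h$ appraise it. Replace the claim of $j$ on $S$ by $(m+\one_Y)/M_S$, and let the reserve absorb the change. This takes at most $D$ bilateral queries in total.

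Each claim changes by at most $1/M_S$ at each point and keeps its value to its owner. The rounding of $(S,j)$ lowers the value of the reserve to $h$ by
\[
\lambda(S,j)\equiv\frac{\mu_h(Y)-x\,\mu_h(S)}{M_S},
\]
which may be negative. Note that $\lambda(S,j)=0$ if $j=h$ or $x=0$.

\head{Step 2:} {\it Audit the worst rounding.}

\gap Choose $(S,j)$ to maximize $\lambda(S,j)$, and call the maximum $\lambda^*$. The total loss of $h$ is at most $D\lambda^*$. If $\lambda^*\le0$, then skip this step. Otherwise, apply Lemma~1 to this pair and $h$ to obtain $g$. Subtract $Dg/M_S$ from the claim of $j$ and add it to the reserve.

Agent $j$ is indifferent because $\mu_j(g)=0$. Agent $h$ gains $D\mu_h(g)/M_S>D\lambda^*$, which covers her total loss.

\head{Step 3:} {\it Conclude.}

\gap Over Steps~1 and~2, each claim on a plate $S$ changes by at most $(1+3D)/M_S$ at each point. By (iii), the reserve changes by at most $(16+3D)/M_S$. By the choice of $M_S$, all of them remain nonnegative. Now add the reserve to the claim of $h$. The resulting claims are acceptable, and on $S$ they are multiples of $1/M_S$.

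The claims on $S$ involve at most $18$ prefixes, namely $16$ from the roundings and two from the audit. They are therefore constant on each of at most $19$ segments, and each of these segments has at most $17$ claimants. Apply Lemma~2 to each segment. This produces an $e$-proportional allocation, and by \eqref{eq:M} it takes $\bigO(\HH(e))$ bilateral queries.

Every part of the protocol other than the audit thus costs $\bigO(\HH(e))$. Since $2\le n\le\CC(e)$, we have $c\le\CC(e)^{10}$, and so the audit costs at most $\log\log\CC(e)+5$.\done

\section{Appendix 4}

This appendix proves the lower bounds. The first two use the following merging argument, which \citet{BM} apply to a group with one member.

\head{Lemma 4:} Let $G$ be a nonempty proper subset of $N$, and let $y\equiv\sum_{i\in G}e_i$. Then $\cost(e)\ge\cost(y,1-y)$, where the latter refers to two agents in the same kitchen.

\head{Proof:} Given two agents, run an $e$-proportional protocol as though each member of $G$ had the first agent's measure and everyone else had the second agent's. One public query to the two agents answers each query of the protocol. Give the first agent the servings assigned to $G$, and give the second agent the rest. By additivity, they receive at least $y$ and $1-y$.\done

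\head{Proof of Proposition 2:} If $e$ is not rational, then $\cost(e)=\infty$ by Theorem~BM. So let $c\equiv\CC(e)$ be finite, and note that $c\ge2$.

If $n=2$, then both entitlements have reduced denominator $c$. Theorem~BM with $p=c-1$ gives $\cost(e)\ge\lfloor\log\log2(c-1)\rfloor+1>\log\log c$.

For general $n$, write $e_i=a_i/c$. Choose $G\subseteq N$ uniformly at random, and let $c_G$ be the reduced denominator of $\sum_{i\in G}a_i/c$. Consider a prime $\pi$ that divides $c$. By the minimality of $c$, there is an agent $k$ with $\pi\nmid a_k$. Among two sets that differ only in $k$, at most one has a sum $\sum_{i\in G}a_i$ divisible by $\pi$. So with probability at least $\frac12$, the full power of $\pi$ in $c$ divides $c_G$.

Summing over the primes, the expectation of $\log c_G$ is at least $\frac12\log c$. Hence some $G$ has $c_G\ge\sqrt c>1$, and this $G$ is nonempty and proper. By Lemma~4 and the two-agent case, $\cost(e)\ge\log\log\sqrt c=\log\log c-1$.\done

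\head{Proof of Proposition 3:} By Lemma~4, we may assume that $N=\{1,2\}$ and that $e_2$ is the smallest entitlement. Suppose that an $e$-proportional protocol always ends within $q$ queries. It suffices to show that $2^q\ge1/e_2$, since $2^q$ is an integer. Assume instead that $e_2<2^{-q}$, and choose $\theta\in(0,1)$ with
\[
(\theta/2)^q>e_2\qquad\text{and}\qquad\theta^{2q+1}>1-e_2.
\]

\head{Step 1:} {\it Reweighting.}

\gap We use a device from the proof of Lemma~2 in \citet{BM}. Take a kitchen measure $\mu_0$ and a finite partition of the cake into servings. Give the cells $B$ that are not slivers positive weights $w_B$ with sum one. Then
\[
A\mapsto\sum_Bw_B\,\frac{\mu_0(A\cap B)}{\mu_0(B)}
\]
is again a kitchen measure. Indeed, it has the same null servings. Moreover, each map $t\mapsto\mu_0(A\cap B\cap\kappa_t)$ is monotone and onto $[0,\mu_0(A\cap B)]$, hence continuous, so the weighted sum also has the required range.

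Suppose that an earlier query about $S$ produced $S'=S\cap\kappa_\tau$. If a reweighting preserves the values of $S$ and $S'$, then it preserves the response. For if $t<\tau$, then $S'\setminus\kappa_t$ is not a sliver, so $\tau$ is still the first position that meets the target.

\head{Step 2:} {\it The adversary.}

\gap After $k$ queries, the adversary holds a measure profile that generates the responses so far, and a finite partition such that every appraised serving is a union of cells. Some cells are {\it marked}. We maintain that each marked cell is worth at least $(\theta/2)^k$ to agent~$1$, and that the marked cells together are worth at least $\theta^{2k}$ to agent~$2$. Initially the profile is arbitrary, and the only cell $C$ is marked.

Given the next query $(i,\kappa,S,p)$, first split every cell by $S$. In each marked cell, move the mark to a part that is not a sliver. Reweight both measures within the cell so that this part carries at least the proportion $\theta$ of the cell's value.

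Next, let $i$ cut according to her current measure, and split every cell by the serving that she produces. Treat each marked cell as follows.
\begin{itemize}
\item If one of its two parts is a sliver, move the mark to the other part.
\item Otherwise, if $i=1$, move the mark to a part with at least half of the cell's value to agent~$1$. Reweight $\mu_2$ within the cell so that this part carries the proportion $\theta$.
\item Otherwise $i=2$. Mark both parts, and reweight $\mu_1$ within the cell so that they have equal value.
\end{itemize}
Respond according to the resulting profile. The cutter's measure did not change after her cut, so this cut is correct. The values of the old cells did not change, so by Step~1 the earlier responses remain correct. The two bounds now hold for $k+1$.

\head{Step 3:} {\it Conclude.}

\gap After at most $q$ queries, the protocol selects $(X_1,X_2)$. Agent~$1$ must be satisfied, so $\mu_1(X_2)\le e_2<\mu_1(B)$ for each marked cell $B$. Hence $X_1\cap B$ is not a sliver. Reweight $\mu_2$ within each marked cell so that $X_1\cap B$ carries at least the proportion $\theta$. The responses, and thus the allocation, are unchanged. But now $\mu_2(X_2)\le1-\theta^{2q+1}<e_2$, a contradiction.\done

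\head{Proof of Proposition 4:} Fix an $e$-proportional protocol that uses a bounded number of Robertson-Webb queries; if there is none, then there is nothing to prove. Write $|X|$ for the length of a serving $X$. Choose $\delta\in(0,\min_ie_i)$, and for each agent $i$ define
\[
r_i\equiv\frac{e_i}{e_i-\delta}>1,\qquad f_i(p)\equiv\frac{p^{r_i}}{p^{r_i}+(1-p)^{r_i}}.
\]
Then $f_i$ is an increasing bijection of $[0,1]$ with $f_i(p)+f_i(1-p)=1$. By convexity, its denominator is at least $2^{1-r_i}$, so $f_i(p)\le2^{r_i-1}p^{r_i}$.

\head{Step 1:} {\it The adversary.}

\gap For each agent $i$, the adversary keeps a partition of $(0,1]$ into intervals $B$ with recorded values $v_i(B)>0$. It starts with one cell of value one. A query to $i$ that concerns an endpoint of a cell, or the cumulative value at such an endpoint, is answered from the record.

Any other query to $i$ falls inside one cell. The adversary splits that cell into parts whose lengths have proportions $p$ and $1-p$, and whose values have proportions $f_i(p)$ and $f_i(1-p)$. An evaluation query prescribes $p$, and a cut query prescribes $f_i(p)$. Either way the split is determined, and it answers the query.

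Let $q_i$ be the number of queries addressed to $i$ when the protocol ends. Each of her cells results from at most $q_i$ splits, so
\[
v_i(B)\le2^{(r_i-1)q_i}|B|^{r_i}.
\]

\head{Step 2:} {\it Conclude.}

\gap Let $(X_i)_{i\in N}$ be the selected allocation. Every positive piecewise constant density with the recorded cell values is consistent with the answers of agent $i$. Such a density can place almost all of the value of each cell $B\not\subseteq X_i$ outside $X_i$. Since the protocol is $e$-proportional, it follows that
\[
e_i\le\sum_{B\subseteq X_i}v_i(B)\le2^{(r_i-1)q_i}\sum_{B\subseteq X_i}|B|^{r_i}\le2^{(r_i-1)q_i}|X_i|^{r_i}.
\]
Using $1/r_i=1-\delta/e_i$ and $2^y\ge1+y\ln2$, we obtain
\[
|X_i|\ge e_i\cdot2^{(\delta/e_i)(\log(1/e_i)-q_i)}\ge e_i+\delta\ln2\cdot\Big(\log\frac1{e_i}-q_i\Big).
\]
The lengths sum to one, and so do the entitlements. Summing over $i$ gives $\sum_iq_i\ge\HH(e)$.\done

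\section{Appendix 5}

This appendix treats two agents.

\head{Proof of Theorem 2:} The lower bound follows from Propositions~2 and~3, because the cost is an integer. For the upper bound, call the agents $j$ and $h$, with $e_j\le\frac12$.

\head{Step 1:} {\it Suppose that on a segment $S$, agent $j$ has a constant claim $y\in[\frac14,\frac12]$ with denominator $c$, and $h$ has the claim $1-y$. Then $\lceil\log\log c\rceil+13$ queries suffice to divide $S$ so that neither agent loses.}

\gap Write $8y=m+x$ with $m\in\{2,3,4\}$ and $x\in[0,1)$. Use at most one query to obtain $Y=S_j(x)$ and $d=\mu_h(Y)-x\,\mu_h(S)$. If $d\le0$, let $g\equiv0$, and otherwise take $g$ from Lemma~1. On $S$, give $j$ the claim
\[
\varphi_j\equiv\frac{m\one_S+\one_Y-g}8,
\]
and give $h$ the rest. Since $-2\le\one_Y-g\le3$, the claim $\varphi_j$ takes values in $\{0,\frac18,\dots,\frac78\}$. Moreover,
\[
\mu_j(\varphi_j)=y\,\mu_j(S)\qquad\text{and}\qquad\mu_h(\varphi_j)=y\,\mu_h(S)+\frac{d-\mu_h(g)}8\le y\,\mu_h(S),
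\]
so neither agent loses. The claims are constant on each of at most four segments, and Lemma~2 divides each of these with three queries. The total is at most $1+\lceil\log\log c\rceil+12$.

\head{Step 2:} {\it Conclude.}

\gap If $e_j\ge\frac14$, then apply Step~1 to the whole cake. Otherwise, we use the following move, which is one of the basic moves of \citet{Lohr}. Suppose that $j$ has the claim $y$ on a segment. She cuts it into two parts whose proportions, by her measure, are both at least $y$. One of the parts, say with proportion $p$, is worth at most the proportion $p$ of the segment to $h$. Give $j$ the claim $y/p$ on that part, and give $h$ the remaining claim there together with all of the other part. This takes one query, and neither agent loses.

Let $u\equiv\lfloor1/e_j\rfloor-2\ge2$. Apply the move to the whole cake, with the proportions $ue_j$ and $1-ue_j\in[2e_j,3e_j)$. There are two possible outcomes.
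\begin{itemize}
\item The new claim of $j$ is $e_j/(1-ue_j)$. This lies in $(\frac13,\frac12]$ and has denominator at most $\CC(e)$, so Step~1 finishes with at most $\lceil\log\log\CC(e)\rceil+13$ more queries.
\item The new claim of $j$ is $1/u$. The move with proportions $\lfloor u/2\rfloor/u$ and $\lceil u/2\rceil/u$ replaces $u$ by $\lfloor u/2\rfloor$ or $\lceil u/2\rceil$. Repeating it brings her claim to one after at most $\lceil\log u\rceil\le\lceil\log\FF(e)\rceil$ more queries.
\end{itemize}
In both cases, the total is at most $\Lambda(e)+14$.\done

\end{document}
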